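# A complete Cramér theorem for nonnormal approximation under a Stein identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao, Zhang and Zhang proved a Cramér-type moderate deviation theorem for nonnormal limits under a Stein identity with a nonnegative kernel of bounded support. We prove a theorem that contains theirs, allows signed kernels of unbounded support, and includes the Cramér correction to all orders. With the correction, the relative error tends to zero throughout the moderate deviation zone and has optimal order. For exchangeable pairs we also improve the known bound without changing the hypotheses or the limit law. As an application we obtain the full Cramér expansion for stationary laws of Markov chains with small jumps, including nonreversible chains at critical points.

## 1. Known results and what is new

For standardized sums of i.i.d. variables with an exponential moment, Cramér's theorem [P, Ch. VIII] states that
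$$
\frac{P(W_n>z)}{1-\Phi(z)}=\exp\Big\{\frac{z^3}{\sqrt n}\lambda\Big(\frac z{\sqrt n}\Big)\Big\}\Big(1+O\Big(\frac{1+z}{\sqrt n}\Big)\Big),\qquad 0\le z=o(\sqrt n),
$$
where $\lambda$ is the Cramér series. Without the exponential factor, the ratio in general tends to one only for $z=o(n^{1/6})$.

Chen, Fang and Shao [CFS] derived the uncorrected statement from a Stein identity. Shao, Zhang and Zhang [SZZ, Theorem 2.1] extended it to nonnormal limits as follows. Suppose
$$
E[(g(W)-R(W))f(W)]=E\int_{|t|\le\delta}f'(W+t)\hat K(t)\,dt,\qquad \hat K\ge0 .
$$
Here $g$ is nondecreasing, $g(0)=0$, $yg(y)>0$ for $y\ne0$, and
$$
|g(x+y)|\le c_2(|g(x)|+|g(y)|+1),\qquad |g'(y)|\le c_3\frac{1+|g(y)|}{1+|y|}.
$$
With $a=E[\int\hat K\mid W]$ and $g=g(W)$, suppose also that
$$
a\le d_0,\quad \delta|g|\le d_1,\quad |a-1|\le\delta_1(1+|g|^{\tau_1}),\quad |R|\le\min\{\delta_2(1+|g|^{\tau_2}),\ \alpha(1+|g|)\},
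$$
where $\alpha<1$. Let $Y_g$ have density proportional to $\exp(-\int_0^yg)$. Then
$$
\frac{P(W>z)}{P(Y_g>z)}=1+O\big(\delta+\delta_1+\delta_2+\mathcal E(z)\big)\quad\text{if } z\ge0,\ \mathcal E(z)\le1, \tag{1.1}
$$
where $\mathcal E(z)=z\{\delta g(z)^2+\delta_1g(z)^{\tau_1+1}+\delta_2g(z)^{\tau_2}\}$.

To my knowledge, (1.1) is still the best general relative-error theorem for nonnormal limits. Can and Pham [CP] treat the critical Curie–Weiss model, and Thành and Tu [TT] give nonuniform absolute errors.

More is known for the normal limit. Boundedness was removed from the uncorrected statement in [Z, LZ, FK2], and a skewness correction for local statistics was obtained in [FLS]. Liu, Liu and Lu [LLL] obtain corrections of any fixed order $m$ from $m$th-order Stein identities with kernels supported in $[-\delta,\delta]$. Their range is at most of order $\delta^{-(m-1)/(m+1)}$, and they leave unbounded kernels to future work.

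This paper proves the following.

1. **Corrections to all orders** (Theorem 1). One first-order Stein identity yields a saddlepoint approximation in the whole moderate deviation zone, for normal and nonnormal limits.
2. **Weaker hypotheses for (1.1)** (Corollary 4). Positivity and bounded support of the kernel, the bound $\delta|g(W)|\le d_1$, and the condition on $g'$ are removed. A logarithmic form of (1.1) holds on a larger range.
3. **A better bound for exchangeable pairs** (Corollary 5). The term $\delta zg(z)^2$ in [SZZ, Corollary 2.1] is replaced by $\delta g(z)+\delta^2zg(z)^3$.
4. **The full Cramér expansion for Markov chains with small jumps** (Theorem 6).

For $g(w)=w^p$ with $p$ odd, $\delta_1=\delta_2=0$ and $z\ge1$, the results compare as follows. Section 6 shows that each row is sharp.

| Result | Relative error | Error tends to zero for |
|---|---|---|
| [SZZ], general identity | $\delta z^{2p+1}$ | $z=o(\delta^{-1/(2p+1)})$ |
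| Corollary 5, exchangeable pairs, same target | $\delta z^p+\delta^2z^{3p+1}$ | $z=o(\delta^{-2/(3p+1)})$ |
| Theorem 1, saddlepoint target | $\delta z^p$ | $z=o(\delta^{-1/p})$ |

Like those of [SZZ, Theorem 2.1], our hypotheses are bounds conditional on $W$. We do not claim to contain the variants with averaged hypotheses or exceptional events in [SZZ, Remarks 2.1–2.2] and [Z, LZ, FK2, LLL].

**Sources of ideas.** The function $q$ below is a generalized zero-bias density [GR]. Exponential test functions are used in [CFS, SZZ] and, for tails of a fixed Markov chain, in [DKW]. For Markov chains our saddlepoint equation is the WKB equation [AM]. State-dependent variances are used in [BDF], and cancellation of third-order terms by exchangeability appears in [FK1]. The proofs below do not rely on results from these papers.

## 2. The main theorem

Fix $D\ge2$ and $\delta>0$. Let $b$ and $k$ be real Borel functions with $E|b(W)|<\infty$. Assume that
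$$
E[b(W)f(W)]=E\int_{\mathbb R} f'(W+t)\,k(W,t)\,dt \tag{S}
$$
for every Lipschitz $f$ whose derivative has compact support. Put
$$
a(w)=\int k(w,t)\,dt,\qquad \kappa(w)=\int e^{|t|/\delta}|k(w,t)|\,dt .
$$

**The target.** Let $\theta$ be right-continuous and of locally bounded variation, and let $v$ be Lipschitz. Put
$$
\Theta(x)=\int_0^x\theta,\qquad \sigma(x)=1+|\theta(0)|+(\text{total variation of }\theta\text{ between }0\text{ and }x).
$$
Thus $\sigma\ge1+|\theta|$, with equality if $\theta$ is nondecreasing and $\theta(0)=0$. Assume:

**(T)** $\sigma(0)\le D$; $\ \sigma(y)\le D\sigma(x)$ if $|x-y|\le1$; $\ \operatorname{sgn}(x)\theta(x)\ge\sigma(x)/D$ if $|x|\ge D$; and $1/D\le v\le D$, $|v'|\le D$.

Let $Y$ have density proportional to $e^{-\Theta}/v$.

**The hypotheses.** On the zone $\mathcal Z=\{w:\delta\sigma(w)\le1/D\}$ define the residual
$$
r(w)=b(w)-\theta(w)\int e^{\theta(w)t}k(w,t)\,dt .
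$$
Let $\eta,\rho:[1,\infty)\to[0,\infty)$ be nondecreasing, with $\eta(Ls)\le L^D\eta(s)$ and $\rho(Ls)\le L^D\rho(s)$ for $L\ge1$. Assume, for almost every $w$ with respect to the law of $W$:

**(H1)** $\kappa(w)\le D\exp\{D\operatorname{dist}(w,\mathcal Z)\}$. In particular, $\kappa\le D$ suffices.

**(H2)** $\operatorname{sgn}(w)b(w)\ge1/D$ if $|w|\ge D$.

**(H3)** $|a(w)-v(w)|\le\eta(\sigma(w))$ and $|r(w)|\le\rho(\sigma(w))$ if $w\in\mathcal Z$.

All these assumptions become weaker as $D$ increases. Define
$$
\Omega(x)=\delta\sigma(x)+\eta(\sigma(x))+\sup_{1\le s\le\sigma(x)}\frac{\rho(s)}s .
$$

**Theorem 1.** *There are $c,C>0$, depending only on $D$, such that for every $z\ge0$ with $\Omega(z)\le c$,*
$$
\left|\log\frac{P(W>z)}{P(Y>z)}\right|\le C\Big\{\Omega(z)+\int_0^z\rho(\sigma(x))\,dx\Big\}. \tag{2.1}
$$
*In particular, suppose that on $\mathcal Z$ we have $v=a$ and $\theta$ solves the saddlepoint equation*
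$$
\theta(w)\int e^{\theta(w)t}k(w,t)\,dt=b(w). \tag{2.2}
$$
*Then*
$$
\frac{P(W>z)}{P(Y>z)}=1+O(\delta\sigma(z))\qquad\text{whenever } z\ge0,\ \delta\sigma(z)\le c. \tag{2.3}
$$

Statement (2.3) is the case $\eta=\rho=0$ of (2.1). The choice $\theta=g$, $v=1$ gives (1.1). Approximate solutions of (2.2) give corrections of intermediate order.

## 3. Proof of Theorem 1

Put
$$
q(x)=E[b(W);W>x],\qquad u(x)=e^{\Theta(x)}q(x).
$$
We show that $q$ is comparable to a smoothed density of $W$, that $u$ varies slowly, and that $P(W>x)$ is close to $\int_x^\infty q/v$.

We use a threshold $\varepsilon=\varepsilon(D)\le1/(4D^3)$, which will be decreased finitely many times. Constants $C$ depend on $D$ but not on $\varepsilon$. Constants $C'$ may also depend on $\varepsilon$. The constant $c$ is chosen last, and $\Omega(z)\le c$ throughout. Statements about $a,b,\kappa,r$ hold almost everywhere for the law of $W$.

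Both $\sigma$ and $\Omega$ are nondecreasing in $|x|$ on each half-line. Moreover, for $L\ge1$,
$$
\sigma(y)\le L\sigma(x)\quad\Longrightarrow\quad\Omega(y)\le L^D\Omega(x). \tag{3.1}
$$

### Step 1. Choice of a window

By (T), $\sigma\le D^{D+1}\sigma(z)$ on $[-D,z+D]$. For small $c$ we therefore have $\Omega<D^{-2D}\varepsilon$ on this interval.

Let $T_+$ be the least positive integer, and $T_-$ the greatest negative integer, at which $\Omega\ge D^{-2D}\varepsilon$. On a side where no such integer exists, take $|T_\pm|=z+D+1/\delta$. Put
$$
I=[T_-,T_+],\qquad I^*=[T_--1,T_++1].
$$
Then $I\supset[-D,z+D]$, and (3.1) gives $\Omega\le\varepsilon$ on $I^*$. Hence $I^*\subset\mathcal Z$, and on $I^*$
$$
\kappa\le D,\quad a\ge\frac1{2D},\quad \delta\sigma\le\varepsilon,\quad |r|\le\rho(\sigma)\le\varepsilon\sigma,\quad |b|\le(D+1)\sigma . \tag{3.2}
$$

### Step 2. Comparison of $q$ with a smoothed density

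Let $\ell=4D^2\delta$, so that $\ell\le1/D$. Define
$$
\phi(y)=\frac{e^{-|y|/\ell}}{2\ell},\qquad m(x)=E[(1+\kappa(W))\phi(W-x)].
$$
By (H1), $0<m(x)<\infty$. Also $m(y)\le e^{|x-y|/\ell}m(x)$.

**Lemma 2.** *For $x\in I$ we have $m(x)/(16D^2)\le q(x)\le2m(x)$.*

*Proof.* Taking $f=1$ in (S) gives $Eb(W)=0$. Taking $f'$ to be an arbitrary bounded function of compact support gives
$$
q(y)=E\,k(W,y-W)\quad\text{for Lebesgue-almost every }y. \tag{3.3}
$$
Fubini's theorem applies because $E\int\phi(W+t-x)|k(W,t)|\,dt\le m(x)$. Consequently
$$
(q*\phi)(x)=E\int\phi(W+t-x)k(W,t)\,dt,\qquad (|q|*\phi)(x)\le m(x). \tag{3.4}
$$

We first bound the contribution from outside the window,
$$
m_{\rm out}(x)=E[(1+\kappa(W)+|b(W)|)\phi(W-x);\,W\notin I^*].
$$
For $w>T_++1$, (H1) and (H2) give $1+\kappa(w)+|b(w)|\le2D^2b(w)e^{D(w-T_+-1)}$. Since $\ell\le1/D$, these values of $w$ contribute at most
$$
2D^2\phi(T_++1-x)\,q(T_++1).
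$$
By (H2), $q$ is nonnegative and nonincreasing on $[T_+,\infty)$. So (3.4) gives
$$
m(x)\ge q(T_++1)\int_{T_+}^{T_++1}\phi(y-x)\,dy\ge\frac{q(T_++1)\,\phi(T_++1-x)}{2\ell},
$$
where we used $\ell(e^{1/\ell}-1)\ge1/(2\ell)$. The left tail is treated in the same way, using $q(y)=-E[b(W);W\le y]$. Thus
$$
m_{\rm out}(x)\le8D^2\ell\,m(x)\le C\varepsilon m(x).
$$

Next, convexity gives $e^{|t|/\ell}-1\le e^{|t|/\delta}/(4D^2)$. For $w\in I^*$, (3.2) therefore yields
$$
\int\phi(w+t-x)k(w,t)\,dt\ge\Big(a(w)-\frac{\kappa(w)}{4D^2}\Big)\phi(w-x)\ge\frac{1+\kappa(w)}{8D^2}\phi(w-x).
$$
Hence $(q*\phi)(x)\ge m(x)/(8D^2)-2m_{\rm out}(x)$.

Finally, $|\mathbf 1(y>0)-\int_{-\infty}^y\phi|=\ell\phi(y)$. Using (3.2) and the bound on $m_{\rm out}$, we get
$$
|q(x)-(q*\phi)(x)|\le\ell\,E[|b(W)|\phi(W-x)]\le C\varepsilon m(x).
$$
Both assertions follow for small $\varepsilon$. ∎

We record three consequences. First, for $x,y\in I$ with $|x-y|\le\delta$,
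$$
P(|W-x|\le\delta)\le C\delta q(x),\qquad 0<q(y)\le Cq(x). \tag{3.5}
$$

Second, let $F\ge0$ satisfy $F(w)\le CF(s)$ whenever $w,s\in I$ and $|w-s|\le\delta$. Then for $[x,y]\subset I$,
$$
E[F(W);x\le W\le y]\le C\int_x^yFq+C\delta F(x)q(x). \tag{3.6}
$$
If $y-x\le\delta$, this follows directly from (3.5). Otherwise, use $\mathbf 1_{[x,y]}(w)\le\delta^{-1}\int_x^y\mathbf 1(|w-s|\le\delta)\,ds$ and then (3.5).

Third, write $\langle w,w'\rangle$ for the closed interval with endpoints $w$ and $w'$. For every finite measure $\nu$ on $I$,
$$
E\int e^{|t|/(2\delta)}\,\nu\langle W,W+t\rangle\,|k(W,t)|\,dt\le2\ell\int m\,d\nu\le C\delta\int q\,d\nu . \tag{3.7}
$$
Indeed, $s\in\langle w,w+t\rangle$ implies $|t|\ge|w-s|$, so that $e^{|t|/(2\delta)}\le2\ell\,\phi(w-s)e^{|t|/\delta}$.

### Step 3. The function $u$ varies slowly

**Lemma 3.** *For $[x,y]\subset I$,*
$$
\Big|\log\frac{u(y)}{u(x)}\Big|\le C\Big\{\delta\max_{[x,y]}\sigma+\int_x^y\rho(\sigma(s))\,ds\Big\}.
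$$

*Proof.* Put $\vartheta=\theta\mathbf 1_{(x,y]}$ and $f(w)=\exp\Theta((w\vee x)\wedge y)$. Then $f'=\vartheta f$ almost everywhere. Since $Eb(W)=0$,
$$
E[b(W)f(W)]=u(y)-u(x)+E[b(W)e^{\Theta(W)};x<W\le y].
$$
Substituting the definition of $r$ and using (S), we obtain
$$
u(y)-u(x)=E\int B(W,t)k(W,t)\,dt-E[r(W)e^{\Theta(W)};x<W\le y], \tag{3.8}
$$
where
$$
B(w,t)=\vartheta(w+t)f(w+t)-\vartheta(w)e^{\vartheta(w)t}f(w).
$$

Let $\nu$ be the measure $|d\theta|$ on $(x,y]$, plus atoms of mass $|\theta(x)|$ at $x$ and $|\theta(y)|$ at $y$. The oscillation of $\vartheta$ on $\langle w,w+t\rangle$ is at most $N=\nu\langle w,w+t\rangle$. Let $M=\sup|\vartheta|\le\varepsilon/\delta$. Since $f(w+t)=f(w)\exp\int_w^{w+t}\vartheta$,
$$
|f(w+t)-e^{\vartheta(w)t}f(w)|\le N|t|e^{M|t|}f(w).
$$
It follows that
$$
|B(w,t)|\le N(1+M|t|)e^{M|t|}f(w)\le e^{3M|t|}\int_{\langle w,w+t\rangle}f\,d\nu .
$$
As $3M\le1/(2\delta)$, we may apply (3.7) to the measure $f\,d\nu$. Then (3.8) gives, with $C_0=C_0(D)$,
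$$
|u(y)-u(x)|\le C_0\delta\{\sigma(x)u(x)+\sigma(y)u(y)\}+\int_{(x,y]}u\,d\gamma . \tag{3.9}
$$
Here $\gamma$ is the following measure on $(T_-,T_+]$, which does not depend on $x$ or $y$:
$$
\gamma(ds)=C_0\delta\,|d\theta|(s)+\frac{|r(s)|}{q(s)}P(W\in ds).
$$

By (3.2) and (3.5), every atom of $\gamma$ has mass at most $C\varepsilon$. Take $\varepsilon$ so small that these masses are at most $1/16$, and also $\tau:=C_0\delta\max_{[x,y]}\sigma\le1/16$.

Suppose $[x',y']\subset[x,y]$ and $\gamma':=\gamma((x',y'])\le1/8$. Applying (3.9) to all pairs of points in $[x',y']$ gives
$$
\sup_{[x',y']}u-\inf_{[x',y']}u\le(2\tau+\gamma')\sup_{[x',y']}u .
$$
The supremum is finite by Lemma 2. Hence $|\log(u(y')/u(x'))|\le4\tau+2\gamma'$.

Now let $\Gamma=\gamma((x,y])$. Cut $(x,y]$ each time the mass accumulated since the previous cut reaches $1/16$. This produces at most $1+16\Gamma$ intervals, each of mass at most $1/8$. Summing over them gives
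$$
|\log(u(y)/u(x))|\le4\tau+6\Gamma .
$$
Finally, apply (3.6) with $F=\rho(\sigma)/q$, which is allowed by (T) and (3.5). Since $\rho(\sigma)\le\sigma$ on $I$, we get
$$
\Gamma\le C\delta\max_{[x,y]}\sigma+C\int_x^y\rho(\sigma).\qquad∎
$$

### Step 4. Recovering the tail probability

Let $x\in\{0,z\}$ and $\chi=\mathbf 1_{(x,T_+]}/v$. By (3.3),
$$
\int_x^{T_+}\frac qv=E[a(W)\chi(W)]+E\int\{\chi(W+t)-\chi(W)\}k(W,t)\,dt .
$$
We use three estimates.

- The last term is bounded by (3.7). Take $\nu$ to be $D^3$ times Lebesgue measure on $[x,T_+]$, plus atoms of mass $D$ at both endpoints.
- We have $|a\chi-1|\le D\eta(\sigma)$ on $(x,T_+]$, and (3.6) applies to $F=\eta(\sigma)$.
- By (H2), $P(W>T_+)\le Dq(T_+)$.

Together they give
$$
\Big|P(W>x)-\int_x^{T_+}\frac qv\Big|\le C\Big\{\delta q(x)+q(T_+)+\int_x^{T_+}\Omega q\Big\}. \tag{3.10}
$$

For $s\ge x$ put $\Sigma(s)=\int_x^s\sigma$. Then
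$$
\Sigma(s)\ge\sigma(x)(s-x),\qquad \Theta(s)-\Theta(x)\ge\frac{\Sigma(s)}D-C,\qquad \Omega(s)\le C(1+\Sigma(s))^D\Omega(x). \tag{3.11}
$$
The first inequality follows from monotonicity. The second follows from (T), because $\sigma\le C$ on $[0,D]$. For the third, note that $\sigma(s)\le D\sigma(x)$ if $s\le x+1$, and $\sigma(s)\le D\sigma(s-1)\le D\Sigma(s)$ otherwise. Then apply (3.1).

For $s\in[x,T_+]$ let $L(s)=\log(u(s)/u(x))$. By Lemma 3, after a last decrease of $\varepsilon$,
$$
|L(s)|\le C(1+\Sigma(s))\Omega(s)\le\frac{1+\Sigma(s)}{2D}.
$$
We have $q(s)=u(x)e^{-\Theta(s)+L(s)}$ and $|e^L-1|\le|L|e^{|L|}$. With (3.11), these give $q(s)\le Cq(x)e^{-\Sigma(s)/(2D)}$ and
$$
|q(s)-u(x)e^{-\Theta(s)}|+\Omega(s)q(s)\le C\Omega(x)q(x)e^{-\Sigma(s)/(4D)} . \tag{3.12}
$$
The right side has integral at most $C\Omega(x)q(x)/\sigma(x)$ over $s\ge x$.

It remains to control the edge of the window. Put $\Sigma_+=\Sigma(T_+)$. We claim that
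$$
e^{-\Sigma_+/(4D)}\le C'\Omega(x).
$$
If $\Omega(T_+)\ge D^{-2D}\varepsilon$, this follows from the third inequality in (3.11). Otherwise $\Sigma_+\ge1/\delta$ by construction, and it follows from $\delta\le\Omega(x)$. Since also $\Sigma_+\ge\sigma(x)$, we obtain
$$
q(T_+)+u(x)\int_{T_+}^\infty\frac{e^{-\Theta}}v\le Cq(x)e^{-\Sigma_+/(2D)}\le C'\Omega(x)\frac{q(x)}{\sigma(x)} . \tag{3.13}
$$

On $[x,x+1/\sigma(x)]$ we have $\Theta-\Theta(x)\le D$. Therefore
$$
u(x)\int_x^\infty\frac{e^{-\Theta}}v\ge\frac{q(x)}{C\sigma(x)}.
$$
Combine this with (3.10), (3.12), (3.13) and $\delta\le\Omega(x)/\sigma(x)$. The result is
$$
P(W>x)=\{1+O(\Omega(x))\}\,u(x)\int_x^\infty\frac{e^{-\Theta}}v,\qquad x\in\{0,z\}. \tag{3.14}
$$
Since $\varepsilon$ is now fixed, the implied constant depends only on $D$.

The same argument on the negative half-line, with $\chi=\mathbf 1_{(T_-,0]}/v$, gives
$$
P(W\le0)=\{1+O(\Omega(0))\}\,u(0)\int_{-\infty}^0\frac{e^{-\Theta}}v .
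$$
Adding this to (3.14) at $x=0$ shows that $u(0)\int_{\mathbb R} e^{-\Theta}/v=1+O(\Omega(0))$ when $c$ is small. Hence
$$
\frac{P(W>z)}{P(Y>z)}=\frac{u(z)}{u(0)}\{1+O(\Omega(z))\}.
$$
Take $c$ so small that the last factor lies in $[1/2,2]$. Lemma 3 on $[0,z]$ now gives (2.1). ∎

## 4. The uncorrected target

In this section $g$ is continuous and nondecreasing, $g(0)=0$, and $\sigma=1+|g|$. Assume that for some $A\ge1$,
$$
|g(\pm A)|\ge1/A,\qquad \sigma(y)\le A\sigma(x)\ \text{ if }|x-y|\le1 . \tag{G}
$$
This allows exponential growth. Write $b=g-R$, and assume almost surely at $W$ that
$$
|a-1|\le\delta_1\sigma^{\tau_1},\qquad |R|\le\delta_2\sigma^{\tau_2},\qquad |R|\le\alpha\sigma, \tag{4.1}
$$
where $\tau_1,\tau_2\ge0$ and $0\le\alpha<1$. The last inequality is used only to verify (H2). Constants may depend on $A,\tau_1,\tau_2,\alpha$ and on $d_0$ below. We consider $z\ge0$ such that
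$$
\delta\sigma(z)+\delta_1\sigma(z)^{\tau_1}+\delta_2\sigma(z)^{(\tau_2-1)_+}\le c . \tag{4.2}
$$

**Corollary 4.** *Assume (S), (G), (4.1) and $\kappa(W)\le d_0$. In the range (4.2),*
$$
\left|\log\frac{P(W>z)}{P(Y_g>z)}\right|\le C(1+z)\{\delta\sigma(z)^2+\delta_1\sigma(z)^{\tau_1+1}+\delta_2\sigma(z)^{\tau_2}\}. \tag{4.3}
$$

*Proof.* Take $\theta=g$ and $v=1$. Conditions (T) and (H1) hold for large $D$.

To check (H2), let $|w|\ge A$. If $|g(w)|\ge2/(1-\alpha)$, then $\operatorname{sgn}(w)b(w)\ge(1-\alpha)|g(w)|-\alpha\ge1$. Otherwise $|R(w)|\le C\delta_2\le1/(2A)$ for small $c$, and so $\operatorname{sgn}(w)b(w)\ge1/(2A)$.

The residual is
$$
r=-R+g(1-a)-g\int(e^{gt}-1)k\,dt. \tag{4.4}
$$
On $\mathcal Z$ we have $|e^{gt}-1|\le\delta|g|e^{|t|/\delta}$. Apply Theorem 1 with $\eta(s)=\delta_1s^{\tau_1}$ and $\rho(s)=d_0\delta s^2+\delta_1s^{\tau_1+1}+\delta_2s^{\tau_2}$. ∎

**Corollary 4 contains (1.1).** Under the hypotheses of [SZZ], take
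$$
k(w,t)=E[\hat K(t)\mid W=w]\,\mathbf 1(|t|\le\delta).
$$
Then $\kappa\le ed_0$, condition (G) holds, and (4.1) holds after doubling $\delta_1$ and $\delta_2$. By (G), the right side of (4.3) is comparable to the error term in (1.1).

Suppose $\mathcal E(z)\le1$. If (4.2) holds, the right side of (4.3) is bounded, and exponentiating gives (1.1). If (4.2) fails, then either $z\le A$ or $1\ge\mathcal E(z)\ge cz/C$. In both cases $z$ is bounded, and hence so is $1/P(Y_g>z)$. The error term is then bounded below, so (1.1) is trivial.

Because Theorem 1 permits signed kernels, we can choose a better kernel for exchangeable pairs.

**Corollary 5.** *Let $(W,W')$ be exchangeable, $\Delta=W'-W$ and $\lambda>0$. Suppose that*
$$
E[\Delta\mid W]=-\lambda(g(W)-R(W)),\qquad E[\Delta^2e^{|\Delta|/\delta}\mid W]\le\lambda d_0 .
$$
*Assume (G) and (4.1), with $a(W)=E[\Delta^2\mid W]/(2\lambda)$. In the range (4.2),*
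$$
\left|\log\frac{P(W>z)}{P(Y_g>z)}\right|\le C\delta\sigma(z)+C(1+z)\{\delta^2\sigma(z)^3+\delta_1\sigma(z)^{\tau_1+1}+\delta_2\sigma(z)^{\tau_2}\}.
$$

The hypotheses of [SZZ, Corollary 2.1] include $|\Delta|\le\delta$ and boundedness of $a$, so they imply these.

*Proof.* By exchangeability,
$$
E\Big[\Delta\Big\{2f\Big(\frac{W+W'}2\Big)-\frac{f(W)+f(W')}2\Big\}\Big]=0 .
$$
Let $\psi$ equal $3/2$ on $[0,1/2]$, $-1/2$ on $(1/2,1]$, and $0$ elsewhere. Subtracting $E[\Delta f(W)]$ from both sides gives
$$
-E[\Delta f(W)]=E\Big[\Delta^2\int_0^1f'(W+s\Delta)\psi(s)\,ds\Big].
$$
This is (S), with $b=g-R$ and
$$
k(w,t)=\lambda^{-1}E[\,|\Delta|\psi(t/\Delta)\mathbf 1(\Delta\ne0)\mid W=w].
$$
We have $\int\psi=1/2$, $\int|\psi|=1$ and $\int s\psi(s)\,ds=0$. Hence $\int k\,dt=a$, $\kappa\le d_0$ and $\int tk\,dt=0$.

On $\mathcal Z$ we have $|e^{gt}-1-gt|\le\delta^2g^2e^{|t|/\delta}$. The last term of (4.4) is therefore at most $d_0\delta^2|g|^3$ in absolute value. Repeat the proof of Corollary 4 with $d_0\delta^2s^3$ in place of $d_0\delta s^2$. ∎

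## 5. The Cramér expansion for Markov chains

Consider a chain on a subset of $\mathbb R$ that jumps from $x$ to $x+\xi/n$ with probability, or at rate, $Q_n(x,d\xi)$. Let $X_n$ be stationary in the sense that $E\int|\xi|\,Q_n(X_n,d\xi)<\infty$ and
$$
E\int\{F(X_n+\xi/n)-F(X_n)\}\,Q_n(X_n,d\xi)=0 \tag{5.1}
$$
for bounded Lipschitz $F$. By truncation and dominated convergence, (5.1) extends to all Lipschitz $F$. Reversibility is not assumed.

Suppose the following hold on the state spaces, for some $A,s_0>0$.

**(M1)** $\int e^{2s_0|\xi|}Q_n(x,d\xi)\le Ae^{A|x|}$.

**(M2)** There is a kernel $Q$ with $\int e^{2s_0|\xi|}|Q_n-Q|(x,d\xi)\le A/n$ for $x$ near $0$. The function $H(x,s)=\int(e^{s\xi}-1)Q(x,d\xi)$ is smooth near $(0,0)$, and $\beta(x)=\frac12\partial_s^2H(x,0)$ satisfies $\beta(0)>0$. For some odd $p\ge1$ and some $\alpha_0>0$,
$$
\partial_sH(x,0)=-\alpha_0x^p+O(x^{p+1}).
$$

**(M3)** For each $x_0>0$, $\ \liminf_n\inf_{|x|\ge x_0}\{-\operatorname{sgn}(x)\int\xi\,Q_n(x,d\xi)\}>0$.

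The function $H(x,s)/s$ extends smoothly to $s=0$. By the implicit function theorem it has a smooth root $s(x)$ with $s(0)=0$, and $s(x)=\alpha_0x^p/\beta(0)+O(x^{p+1})$. Put $h=n^{-1/(p+1)}$, and define $g$, $G$, $S$ and the smooth function $\Lambda$ by
$$
g(x)=\frac{\alpha_0x^p}{\beta(0)},\qquad G(x)=\int_0^xg,\qquad S(x)=\int_0^xs=G(x)+x^{p+2}\Lambda(x).
$$

**Theorem 6.** *There is $c>0$ such that, for large $n$ and uniformly in $0\le z\le c/h$,*
$$
\frac{P(X_n/h>z)}{P(Y_g>z)}=\exp\{-hz^{p+2}\Lambda(hz)\}\,\{1+O(h(1+z))\}. \tag{5.2}
$$
*If $Q_n=Q$ near $0$, then for a small fixed $x_0>0$ and uniformly in $0\le x\le c$,*
$$
P(X_n>x)=\frac{\int_x^{x_0}e^{-nS}/\beta}{\int_{-x_0}^{x_0}e^{-nS}/\beta}\,\{1+O(h^p+x^p)\}. \tag{5.3}
$$

For $p=1$, (5.2) has the form, range and error of Cramér's theorem.

*Proof.* Put $W=X_n/h$. Apply (5.1) to $F(x)=\int_0^{x/h}f$ and use Taylor's formula. This gives (S) with
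$$
b(w)=-h^{-p}\!\int\xi\,Q_n(hw,d\xi),\qquad k(w,t)=h^{-2p}\!\int(h^p|\xi|-|t|)_+\mathbf 1(t\xi>0)\,Q_n(hw,d\xi).
$$
Choose $x_0$ so small that on $[-x_0,x_0]$ the function $s$ is increasing, $|s|\le s_0$, $|s(x)|\asymp|x|^p$ and $\beta\asymp1$. Write $\bar x=(hw\vee-x_0)\wedge x_0$, and set
$$
\delta=h^p/s_0,\qquad\theta(w)=h^{-p}s(\bar x),\qquad v(w)=\beta(\bar x).
$$

*Verification of the hypotheses.* We have $\sigma(w)\asymp1+(|w|\wedge x_0/h)^p$. So for large fixed $D$ and large $n$, (T) holds and $\mathcal Z\subset\{|hw|<x_0\}$. By (M1), $\kappa(w)\le Ce^{Ah|w|}$, which gives (H1).

For $|hw|\le x_0$ with $x_0$ small, (M2) gives $\operatorname{sgn}(w)b(w)\ge\alpha_0|w|^p/2-Ch$. Together with (M3), this gives (H2).

On $\mathcal Z$, with $x=hw$, direct integration yields
$$
a(w)=\frac12\int\xi^2Q_n(x,d\xi),\qquad r(w)=-h^{-p}\int\frac{e^{s(x)\xi}-1}{s(x)}\,Q_n(x,d\xi).
$$
With $Q$ in place of $Q_n$, these expressions equal $v(w)$ and $0$. Hence (H3) holds with $\eta=C/n$ and $\rho=Ch$, and with $\eta=\rho=0$ if $Q_n=Q$. For $0\le z\le c/h$, Theorem 1 gives
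$$
\log\frac{P(W>z)}{P(Y>z)}=\begin{cases}O(h(1+z))&\text{in general},\\ O(h^p(1+z^p))&\text{if }Q_n=Q.\end{cases} \tag{5.4}
$$

*Comparison of $Y$ with $Y_g$.* Suppose that for some $j\ge1$ and all $0<|hw|\le x_0$,
$$
|\theta(w)/g(w)-1|+|v(w)/v(0)-1|\le C|hw|^j\le1/2 .
$$
For small $x_0$ this holds with $j=1$. We claim that for $0\le z\le c/h$, with $c\le x_0/2$ small,
$$
\log\frac{P(Y>z)}{P(Y_g>z)}=G(z)-\Theta(z)+O(h^j(1+z)^j). \tag{5.5}
$$

For $w\ge z$ put $t=G(w)-G(z)$, so that $w\le C(1+z)(1+t)$. If $w\le x_0/h$, then $|\Theta(w)-\Theta(z)-t|\le C(hw)^jt\le t/2$. Therefore
$$
\Big|\frac{v(0)}{v(w)}e^{\Theta(z)-\Theta(w)}-e^{-t}\Big|\le Ch^j(1+z)^je^{-t/4}.
$$
Convexity of $G$ gives $\int_z^\infty e^{-t/4}dw\le4\int_z^\infty e^{-t}dw$. The last integral is at least $1/(C(1+z^p))$, while the region $w>x_0/h$ contributes only $O(e^{-n/C})$ to the integral of either term on the left.

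This compares the unnormalized tails. The same estimate at $z=0$ on both half-lines compares the normalizing constants, and (5.5) follows.

Finally, $\Theta(w)=nS(hw)=G(w)+hw^{p+2}\Lambda(hw)$ for $|hw|\le x_0$. So (5.4) and (5.5) give (5.2). The second case of (5.4) gives (5.3) after discarding the region $|w|>x_0/h$. ∎

**Example: stochastic gradient descent at a flat minimum.** Consider $X\mapsto X-n^{-1}(U'(X)+\zeta)$, where the i.i.d. noise $\zeta$ is centered, nondegenerate and has an exponential moment. Assume that $U$ is smooth, $|U'(x)|\le A|x|$, and $U'(x)=\alpha_0x^p+O(x^{p+1})$. Assume also that $\inf_{|x|\ge x_0}\operatorname{sgn}(x)U'(x)>0$ for every $x_0>0$.

Then (M1)–(M3) hold with $Q_n=Q$ and $H(x,s)=e^{-sU'(x)}Ee^{-s\zeta}-1$. So (5.2) and (5.3) hold for any stationary law with finite mean. For flat minima, [W+] gives a conditional Wasserstein bound and [ZMM] proves the scaling limit. Theorem 6 gives relative tail errors in the scalar case, without convexity.

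**Example: the critical Curie–Weiss model.** By detailed balance, the magnetization is stationary for $Q(x,\{\pm2\})=(1\mp x)e^{\pm x}$. Here $p=3$ and $s(x)=\operatorname{artanh}x-x$. At $x=zn^{-1/4}$, formula (5.3) has relative error $O((1+z^3)n^{-3/4})$ for $z\le cn^{1/4}$. The uncorrected approximation in [CP, SZZ] has error $O((1+z^6)n^{-1/2})$ for $z\le n^{1/12}$. This law is explicit, so the example can also be checked by Stirling's formula.

## 6. Sharpness

Fix an odd $p$, and put $h=n^{-1/(p+1)}$, $\delta=h^p$ and $x_i=i/n$. In each example $W$ takes the values $i\delta$, $|i|\le n$, with probabilities $\mu_i$. We take $0\le z\le c/h$.

**(a) For a general identity, improving (1.1) requires changing the target.** Let $g(w)=w^p$. Define $\mu$ by $\mu_{i-1}=(1+x_i^p)\mu_i$ for $|i|<n$, and $\mu_{n-1}=\mu_n$. Since $\delta g(i\delta)=x_i^p$, summation by parts gives (S) with $b=g$ and
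$$
k(w,t)=\delta^{-1}\mathbf 1(0\le t\le\delta)\,\mathbf 1(w<n\delta).
$$
The hypotheses of [SZZ] hold with $R=0$, $d_0=d_1=1$, $\delta_1=\delta^2$ and $\tau_1=2$.

Equation (2.2) is solved by $\theta(w)=\delta^{-1}\log(1+\delta w^p)$. Use this for $|hw|\le x_0$ and extend it by constants, as in Section 5. Take $v=1$. Then (2.3), and (5.5) with $j=p$, give
$$
\log\frac{P(W>z)}{P(Y_g>z)}=\frac{\delta z^{2p+1}}{2(2p+1)}\{1+O(\delta z^p)\}+O(\delta(1+z^p)).
$$
So the term $\delta zg(z)^2$ is attained.

**(b) The term $\delta^2zg(z)^3$ in Corollary 5 is attained.** Take the stationary birth–death chain with $Q(x,\{\pm1\})=(1\mp x^p)/2$. It is reversible, so two successive values of $W=X_n/h$ form an exchangeable pair. For this pair $|\Delta|=\delta$, $\lambda=\delta^2/2$, $g(w)=2w^p$, $R=0$ and $a=1$.

Here $s(x)=2\operatorname{artanh}(x^p)$ and $\beta\equiv1/2$. By (5.4), and (5.5) with $j=p$,
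$$
\log\frac{P(W>z)}{P(Y_g>z)}=-\frac{2\delta^2z^{3p+1}}{3(3p+1)}\{1+O(\delta z^p)\}+O(\delta(1+z^p)).
$$
In particular, the ratio does not tend to one at $z=\delta^{-2/(3p+1)}$.

**(c) No continuous target improves the order in (2.3).** In example (b), for $0\le j\le i<n$,
$$
\frac{\mu_{i+1}}{\mu_i}=\frac{1-x_i^p}{1+x_{i+1}^p}\le1-x_j^p .
$$
At $w=j\delta$ this gives $P(W>w)\le(1-\delta w^p)P(W\ge w)$. So $\log P(W>\cdot)$ jumps by at least $\delta w^p$ at $w$. For any continuous approximating law, the supremum of the logarithmic error over any neighborhood of $w$ is therefore at least $\delta w^p/2$. For $1\le w\le c/h$, this has the order of $\delta\sigma(w)$.
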